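\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of Shvidkoy's theorem on the Daugavet equation in $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shvidkoy described the largest linear space of operators on $L_1(\Omega)$
whose restrictions to all the subspaces $L_1(A)$ satisfy the Daugavet
equation. We give a short proof of his theorem, based only on the duality
between $L_1$ and $L_\infty$ over a set of finite measure.
\end{abstract}

\section{Introduction.}

Throughout, $(\Omega,\Sigma,\mu)$ is a measure space with no atoms of infinite
measure; that is, every set of positive measure has a subset of finite
positive measure. The family of sets of positive measure is denoted by
$\Sigma^+$. For $A\in\Sigma^+$ we regard $L_1(A)$ as the subspace of
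$L_1(\Omega)$ formed by the functions vanishing off $A$. Given a bounded linear
operator $T$ on $L_1(\Omega)$, we write $T_A:L_1(A)\to L_1(\Omega)$ for its
restriction. Scalars are real until the closing remark, which covers the
complex case.

This note concerns the operators for which the Daugavet equation
\begin{equation}
\|Id_A+T_A\|=1+\|T_A\|  \label{DE}
\end{equation}
holds for all $A\in\Sigma^+$. Our aim is to simplify the proof of Shvidkoy's
theorem \cite{Shv} that among the linear spaces of such operators there is a
largest one, with an explicit description.

For atomless measures and $A=\Omega$, equation (\ref{DE}) was known earlier for
compact operators \cite{BP}, weakly compact operators \cite{Hol} and narrow
operators \cite{PP}; see also \cite[Section IV]{GKL} and the survey \cite{W2}.
The idea that the equation is governed by the diagonal part of an operator
appears in the Banach lattice approach of \cite{Sch,AAB} and in the kernel
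approach of \cite{W1}. We express the absence of a diagonal through small
compressions, as is customary in paving problems, but use no results from
these theories.

The proof in \cite{Shv} applies a theorem of Dor \cite{Dor} to separate the
supports of two functions approximately. It then removes an exceptional set,
and tracks the resulting perturbations in order to handle sums of operators.
We replace these steps with one remark: the equations for $T$ and $-T$ produce
two $\pm1$-valued functions that agree on a set $B$, and their difference
shows that the whole compression of $T$ to $L_1(B)$ has small norm. This
property passes to subsets of $B$, so additivity is immediate. From \cite{Shv}
we keep the opening observation of the proof, its successive application to
$Id+T$ and $Id-T$, and the easy implication (iii)$\Rightarrow$(i) below. All of
these are proved here.

\section{Main result.}

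Let $\Sigma_A^+$ consist of the members of $\Sigma^+$ contained in $A$.
Following \cite{Shv}, we say that a bounded operator $T$ on $L_1(\Omega)$
belongs to $\mathcal M$ if, whenever $A\in\Sigma^+$ and $\varepsilon>0$, some
$B\in\Sigma_A^+$ of finite measure satisfies
\begin{equation}
\left\|\chi_B\cdot T\left(\frac{\chi_B}{\mu(B)}\right)\right\|<\varepsilon .
\label{def}
\end{equation}

\begin{theorem}[Shvidkoy]\label{main}
The set $\mathcal M$ is a closed linear space, and its members satisfy
(\ref{DE}) for all $A\in\Sigma^+$. It contains every linear space of operators
that satisfy (\ref{DE}) for all $A\in\Sigma^+$.
\end{theorem}

We derive the theorem from a description of $\mathcal M$ by the norms of
compressions,
\[
p_B(T)=\sup\{\|\chi_B\cdot Tf\| : f\in L_1(B),\ \|f\|\le 1\},
\qquad B\in\Sigma^+ .
\]
Clearly $p_B$ is a seminorm, $p_B(T)\le\|T\|$, and $p_B\le p_C$ if
$B\subset C$.

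\begin{proposition}\label{aux}
Let $T$ be a bounded operator on $L_1(\Omega)$. These statements are
equivalent:
\begin{enumerate}
\item[(i)] for each $A\in\Sigma^+$, equation (\ref{DE}) holds for both $T$ and
$-T$;
\item[(ii)] for each $A\in\Sigma^+$, $\ \inf\{p_B(T):B\in\Sigma_A^+\}=0$;
\item[(iii)] $T\in\mathcal M$.
\end{enumerate}
\end{proposition}

\emph{Proof.} In each of the three statements it is enough to consider sets
$A$ of finite measure. For (ii) and (iii), just pass to a subset. For (i), note
that by density of simple functions each norm in (\ref{DE}) is the supremum of
the corresponding norms over the subsets of $A$ of finite positive measure. So
we fix $A$ with $0<\mu(A)<\infty$ and $0<\varepsilon<1$, and put $t=\|T_A\|$.
Pointwise relations are understood almost everywhere.

By a \emph{sign} we mean a measurable function $g:\Omega\to\{-1,1\}$. If
$S:L_1(A)\to L_1(\Omega)$ is bounded, then $S^*g\in L_\infty(A)$ is defined by
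$\int (S^*g)f\,d\mu=\int g\,Sf\,d\mu$ for $f\in L_1(A)$, and $|S^*g|\le\|S\|$.
We write $T^*g$ for $T_A^*g$, so that $|T^*g|\le t$ on $A$. We need the
following observation.
\begin{equation}
\text{If $\|S\|>c$, then $S^*g>c$ on a set of positive measure for some sign $g$.}
\tag{$*$}
\end{equation}
To see this, take $f$ of norm one with $\|Sf\|>c$ and a sign $g$ with
$g\,Sf=|Sf|$. Then $\|S^*g\|_\infty\ge\|Sf\|>c$, so either $g$ or $-g$ will do.

\medskip
(i) implies (ii). Since $\|Id_A+T_A\|=1+t$, observation $(*)$ gives a sign $g$
and a set $C\in\Sigma_A^+$ on which $g+T^*g>1+t-\varepsilon$. As $g=\pm1$ and
$|T^*g|\le t$, this forces
\[
g=1\quad\text{and}\quad T^*g>t-\varepsilon\qquad\text{on }C .
\]
In particular $\|T_C\|>t-\varepsilon$, and hence
$\|Id_C-T_C\|>1+t-\varepsilon$ by (i). The same argument, applied to
$Id_C-T_C$, gives a sign $h$ and a set $B\in\Sigma_C^+$ with
\[
h=1\quad\text{and}\quad -T^*h>t-\varepsilon\qquad\text{on }B .
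\]
The function $k=(g-h)/2$ is bounded by $1$ in modulus and vanishes on $B$, yet
$T^*k>t-\varepsilon$ on $B$. Therefore, for every non-negative $f\in L_1(B)$,
\begin{equation}
(t-\varepsilon)\|f\|\le\int k\,Tf\,d\mu
\le\|Tf\|-\|\chi_B\cdot Tf\|
\le t\|f\|-\|\chi_B\cdot Tf\| .  \label{key}
\end{equation}
Thus $\|\chi_B\cdot Tf\|\le\varepsilon\|f\|$. Splitting an arbitrary
$f\in L_1(B)$ into its positive and negative parts, we obtain
$p_B(T)\le\varepsilon$.

\medskip
(ii) implies (iii), because the left side of (\ref{def}) is at most $p_B(T)$.

\medskip
(iii) implies (i). By $(*)$ there are a sign $g$ and a set $C\in\Sigma_A^+$ on
which $T^*g>t-\varepsilon$. Choose $B\in\Sigma_C^+$ satisfying (\ref{def}) and
put $f=\chi_B/\mu(B)$. Then $\|Tf\|\ge\int (T^*g)f\,d\mu>t-\varepsilon$.
Integrating over $B$ and its complement separately, we get
\[
\|f\pm Tf\|\ge\bigl(1-\|\chi_B\cdot Tf\|\bigr)
+\bigl(\|Tf\|-\|\chi_B\cdot Tf\|\bigr)>1+t-3\varepsilon .
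\]
Hence $\|Id_A\pm T_A\|\ge1+t$. The reverse inequality is the triangle
inequality. $\Box$

\bigskip
\emph{Proof of Theorem \ref{main}.} A linear space contains $-T$ along with
$T$, so the equivalence of (i) and (iii) gives both assertions involving
(\ref{DE}). It remains to check that the operators satisfying (ii) form a
closed linear space. They include $0$ and are stable under scalar
multiplication. Let $U$ and $V$ satisfy (ii), and let $A\in\Sigma^+$ and
$\varepsilon>0$. Choose $C\in\Sigma_A^+$ with $p_C(U)<\varepsilon$, and then
$B\in\Sigma_C^+$ with $p_B(V)<\varepsilon$. We have
\[
p_B(U+V)\le p_C(U)+p_B(V)<2\varepsilon ,
\]
so $U+V$ satisfies (ii). Finally, the inequality $p_B(T)\le p_B(U)+\|T-U\|$
shows that (ii) is preserved under norm limits. $\Box$

\bigskip
\emph{Remark.} For complex scalars, let signs take values in the unit circle,
and take real parts in the inequalities involving signs and their images. In
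the proof of $(*)$, multiply $g$ by a suitable unimodular constant. The only
other change is in the proof that (i) implies (ii), where we take
$\varepsilon<1/2$. On $B$ we now have
$\operatorname{Re}g,\operatorname{Re}h>1-\varepsilon$, so $g$ and $h$ are
within $\delta=\sqrt{2\varepsilon}$ of $1$, and $|k|\le\delta$ there. Thus
(\ref{key}) holds with $(1-\delta)\|\chi_B\cdot Tf\|$ in place of
$\|\chi_B\cdot Tf\|$. Splitting a complex function into four non-negative parts
gives $p_B(T)\le4\varepsilon/(1-\delta)$, and (ii) follows.

\end{document}
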